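\documentclass[12pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}
\title[A finiteness test for finitely presented lattices]{A polynomial-time finiteness test for finitely presented lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 06B25, 68Q25}

\begin{abstract}
We show that if the lattice freely generated by a partial lattice with $n$ elements is finite, then it has $O(n^2)$ elements, and that the exponent $2$ cannot be lowered. It follows that finiteness of a finitely presented lattice is decidable in polynomial time, which answers a question of Freese, Je\v{z}ek and Nation. The problem is in fact $\mathsf P$-complete.
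\end{abstract}
\maketitle

\section{Introduction}

A lattice given by finitely many generators and relations can be studied in two ways. The first is algorithmic. The word problem is solvable in polynomial time, uniformly in the presentation, by a method which goes back to Skolem and was found again by Cosmadakis \cite{Cos}. The second is structural. Dean \cite{Dean} showed that Whitman's description \cite{Whit} of the order on a free lattice remains valid except at finitely many elements, and Freese \cite{Freese} developed from this a theory of canonical forms. Accounts of the subject may be found in \cite{FJN} and \cite{FN}.

Neither approach says directly whether the lattice is finite. Rolf \cite{Rolf} settled this for lattices freely generated by chains, Wille \cite{Wille} for those freely generated by ordered sets, and Je\v{z}ek and Slav\'ik \cite{JS} studied it for a special class of partial lattices. Slav\'ik \cite{Sl1} then proved that finiteness is decidable for arbitrary finite presentations; see also \cite{Sl2}. For modular lattices, by contrast, the problem is undecidable \cite{Herr}.

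Slav\'ik's test compares the lattice with an auxiliary finite lattice which can be exponentially larger than the presentation. Two questions therefore remain. How large can a finite lattice with a short presentation be? And, as Freese, Je\v{z}ek and Nation ask in \cite[Chapter XI]{FJN}, can finiteness be decided in polynomial time?

We answer both. Theorem~\ref{thm:size} says that a finite lattice freely generated by a partial lattice with $n$ elements has at most $Cn^2$ elements, where $C$ is an absolute constant. Example~\ref{ex:sharp} shows that this is best possible apart from the value of $C$. Theorem~\ref{thm:alg} deduces that the finiteness problem is solvable in polynomial time, and shows that it is $\mathsf P$-complete.

The starting point is that an interval avoiding Dean's exceptional elements satisfies Whitman's condition, so that, if finite, it cannot contain a $4\times4$ grid. Most of our estimates come from finding such a grid in a configuration which is too large. They do not depend on Slav\'ik's results.

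The paper is arranged as follows. Section~\ref{sect:prelim} isolates the properties of a presentation that we use, and recalls the congruence which it determines. In Section~\ref{sect:count} we show that this congruence has $O(n^2)$ classes, and in Section~\ref{sect:classes} that the classes have bounded size. Section~\ref{sect:main} combines the two estimates and gives the algorithm.

\section{Preliminaries}\label{sect:prelim}

The material in this section is largely standard. We include proofs because we need it in a particular form.

\subsection{Presentations and Dean sets}

Lattices are nonempty, and terms may involve joins and meets of any finite arity at least $2$. Let $L$ be presented by a finite set $X$ of generators and a finite set of equations. The \emph{support} of the presentation is the set $P\subseteq L$ of values of the generators and of all subterms of the equations. Its size is at most the length of the presentation. A finite partial lattice is the special case in which each equation says that a generator is a join or a meet of generators, and then $P$ is just the image of $X$.

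\emph{From now until the end of Section~\ref{sect:classes}, the lattice $L$ is finite.} Given $Q\subseteq L$, we call an interval \emph{$Q$-free} if it contains no element of $Q$, and we write
\[
x^-=\bigvee\{q\in Q: q\le x\},\qquad x^+=\bigwedge\{q\in Q:q\ge x\}.
\]
Both operations are monotone and idempotent. We have $x^-=y^-$ just when the same elements of $Q$ lie below $x$ and $y$, and dually.

\begin{definition}
A \emph{Dean set} for $L$ is a generating set $Q$, containing $0$ and $1$, with the following properties.
\begin{itemize}
\item[(D)] If $S,T\subseteq L$ are nonempty and $\bigwedge S\le\bigvee T$, then $s\le\bigvee T$ for some $s\in S$, or $\bigwedge S\le t$ for some $t\in T$, or $\bigwedge S\le q\le\bigvee T$ for some $q\in Q$.
\item[(I)] $(x\vee y)^-=x^-\vee y^-$ for all $x,y$.
\item[(F)] $(x\wedge y)^+=x^+\wedge y^+$ for all $x,y$.
\end{itemize}
\end{definition}

Property (D) is called Dean's condition in \cite{DMR}. The definition is self-dual, so every result about Dean sets has a dual. The next result is a form of Dean's theorem \cite{Dean}, and the argument for (D) is Day's \cite{Day}.

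\begin{proposition}\label{prop:dean}
If $P$ is the support of a presentation of $L$, then $P\cup\{0,1\}$ is a Dean set.
\end{proposition}

\begin{proof}
Suppose that (D) fails, and put $u=\bigwedge S$, $v=\bigvee T$ and $J=[u,v]$. Then $J$ is disjoint from $S\cup T\cup P$. Let $L[J]=(L\setminus J)\cup(J\times\{0,1\})$, with its projection $\pi$ to $L$. Order it by declaring $x\le y$ when $\pi x\le\pi y$, unless $x\in J\times\{1\}$ and $y\in J\times\{0\}$. By \cite{Day}, this is a lattice and $\pi$ is a homomorphism. Each element of $P$ has a unique preimage, so the preimages of the generators satisfy the defining equations. We thus obtain a homomorphism $\sigma\colon L\to L[J]$ with $\pi\sigma=1$. It fixes $S$ and $T$ pointwise, whence $\sigma u=(u,1)$ and $\sigma v=(v,0)$. This contradicts $u\le v$.

For (I), let $M$ be the set of joins of subsets of $P$, so that $x^-$ is the largest element of $M$ below $x$. Then $M$ is a lattice, with joins as in $L$ and meets $(x\wedge y)^-$. By induction, each subterm of a defining equation has the same value in $M$ as in $L$. Hence there is a homomorphism $f\colon L\to M$ fixing $P$ pointwise. Induction on terms gives $fx\le x$, and monotonicity gives $fx\ge x^-$. Therefore $fx=x^-$, which proves (I). The proof of (F) is dual.
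\end{proof}

\begin{lemma}\label{lem:enlarge}
If $Q$ is a Dean set and $z$ is a join or a meet of elements of $Q$, then $Q\cup\{z\}$ is a Dean set.
\end{lemma}

\begin{proof}
Suppose that $z$ is a join. The operation $x\mapsto x^-$ is unchanged, so only (F) needs checking. The new value of $x^+$ is $x^+\wedge z$ if $x\le z$, and $x^+$ otherwise. Thus (F) is immediate unless $x\wedge y\le z$ while $x\nleq z$ and $y\nleq z$. In that case (D) provides $q\in Q$ with $x\wedge y\le q\le z$, so that none of $x^+$, $y^+$ and $(x\wedge y)^+$ changes.
\end{proof}

\begin{lemma}\label{lem:types}
Up to isomorphism, at most $N(b)=b\cdot4^{b2^b}$ finite lattices have a Dean set with at most $b$ elements.
\end{lemma}

\begin{proof}
It suffices to show that $L$ is determined by the two relations $q\le\bigvee A$ and $\bigwedge A\le q$, where $q\in Q$ and $A\subseteq Q$. By (I) and (F), these determine recursively which elements of $Q$ lie below, and which above, the value of any term over $Q$. They then determine whether $s\le t$ for terms $s$ and $t$, by induction on length. Indeed, the case where $s$ or $t$ is a variable has just been treated. If $s$ is a join or $t$ is a meet we pass to its immediate subterms, and in the remaining case we use (D).
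\end{proof}

\subsection{Shortest terms}

Fix a Dean set $Q$. The \emph{rank} of $y\in L$ is the least number of nodes in a term over $Q$ with value $y$. For each $y\notin Q$ choose such a shortest term. It expresses $y$ as a meet or a join of elements $y_1,\dots,y_k$ of smaller rank, which we call the \emph{components} of $y$. Clearly $y_i\nleq y_j$ for $i\ne j$. The following two lemmas are all that we need from the theory of canonical forms \cite{Freese}.

\begin{lemma}\label{lem:comp}
Let $y\notin Q$ be the meet of its components, and let $y_i\notin Q$ be one of them. Then $[y,y_i]$ is $Q$-free, and $y_i$ is a join of elements none of which is above $y$. Consequently, $\bigwedge S=y$ implies that $s\le y_i$ for some $s\in S$.
\end{lemma}

\begin{proof}
The subterm representing $y_i$ is a join, since a meet could be merged with the outer meet. If one of its joinands, or an element of $Q$, lay in $[y,y_i]$, then substituting it for $y_i$ would give a shorter term for $y$. The last assertion follows from (D).
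\end{proof}

\begin{lemma}\label{lem:prime}
Let $y<x$ with $y^-=x^-$. Then there is $w\le x$ with $w\nleq y$ such that $[w,x]$ is $Q$-free, and such that $w\le a\vee b\le x$ implies $w\le a$ or $w\le b$.
\end{lemma}

\begin{proof}
Choose $w$ of least rank with $w\le x$ and $w\nleq y$. Every element of $Q$ below $x$ is below $y$, so $[w,x]$ is $Q$-free. By minimality, $w$ is the meet rather than the join of its components, and none of them is below $x$. Now apply (D).
\end{proof}

\subsection{The standard congruence}

Write $x\equiv y$ if $x^-=y^-$ and $x^+=y^+$. In other words,
\begin{equation}\label{eq:same}
x\equiv y\quad\text{just when}\quad (q\le x\Leftrightarrow q\le y)\ \text{ and }\ (x\le q\Leftrightarrow y\le q)\ \text{ for all }q\in Q.
\end{equation}
By (I) and (F) this is a congruence, which we call the \emph{standard congruence} of $Q$; compare \cite{GHL} and \cite{FN}. The class of an element of $Q$ is a singleton.

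The class of $x$ is an interval $[\beta(x),\alpha(x)]$, whose endpoints we call its \emph{bottom} and \emph{top}. As for any congruence on a finite lattice, $\alpha$ preserves meets and $\beta$ preserves joins, so both are monotone. Let $Q^\sharp$ be the set of all tops and bottoms. It contains $Q$. It also contains every join of elements of $Q$, since such a join is a bottom, and dually every meet of elements of $Q$.

\begin{proposition}\label{prop:sharp}
The set $Q^\sharp$ is a Dean set.
\end{proposition}

\begin{proof}
We show that the components $a_i$ of a top $a\notin Q$ are tops. Dually, the components of a bottom are bottoms. We may then adjoin the elements of $Q^\sharp$ to $Q$ in order of increasing rank, using Lemma~\ref{lem:enlarge} at each step.

We may assume that $a_i\notin Q$. Suppose first that $a=\bigwedge_j a_j$. Then $\bigwedge_j\alpha(a_j)=\alpha(a)=a$, so $\alpha(a_j)\le a_i$ for some $j$ by Lemma~\ref{lem:comp}. This forces $j=i$ and $\alpha(a_i)=a_i$.

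Suppose instead that $a=\bigvee_j a_j$. By the dual of Lemma~\ref{lem:comp}, the interval $[a_i,a]$ is $Q$-free and $a_i=\bigwedge_l c_l$ with no $c_l$ below $a$. We have $\bigwedge_l\alpha(c_l)=\alpha(a_i)\le a=\bigvee_ja_j$. By (D) we obtain $\alpha(a_i)\le a_j$ for some $j$, and again $j=i$ and $\alpha(a_i)=a_i$.
\end{proof}

\section{Counting the classes of the standard congruence}\label{sect:count}

Throughout this section $Q$ is a Dean set for $L$. Our aim is Theorem~\ref{thm:count}, which bounds the number of classes by a constant multiple of $|Q|^2$.

\subsection{Forbidden configurations}

By a \emph{grid} we mean a family $(g_{ij})$, indexed by the product of two four-element chains, in which $g_{ij}\le g_{kl}$ holds just when $i\le k$ and $j\le l$. It need not be a sublattice. The following lemma is a relative of the theorem of J\'onsson and Kiefer \cite{JK} that finite lattices satisfying Whitman's condition have breadth at most four. Its proof is an alternating iteration of the kind found in \cite{Rolf} and \cite{Wille}.

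\begin{lemma}\label{lem:grid}
A $Q$-free interval contains no grid. In particular, it has no subset order-isomorphic to the Boolean lattice $2^6$.
\end{lemma}

\begin{proof}
Let $(g_{ij})_{0\le i,j\le3}$ be a grid in a $Q$-free interval. Put $u_0=g_{23}\wedge g_{31}$ and define
\[
t_k=g_{20}\vee g_{02}\vee u_k,\qquad
u_{k+1}=\begin{cases}g_{13}\wedge g_{32}\wedge t_k&\text{for $k$ even,}\\ g_{23}\wedge g_{31}\wedge t_k&\text{for $k$ odd.}\end{cases}
\]
These elements lie in the interval, and $t_{k+1}\le t_k\le g_{23}\wedge g_{32}$. Moreover $u_k\ge g_{20}\vee g_{01}$ for even $k$, and $u_k\ge g_{02}\vee g_{10}$ for odd $k$. We show by induction that $u_k\nleq t_{k+1}$. The $t_k$ then decrease strictly, which is impossible in a finite lattice.

Let $k$ be even; for odd $k$, interchange the two coordinates. The element $u_k$ is the meet of $g_{23}$, $g_{31}$ and, if $k>0$, of $t_{k-1}$. The first two are not below $g_{23}\wedge g_{32}$, and the third is not below $t_k$ by the inductive hypothesis. So none of them is below $t_{k+1}$. On the other hand, $t_{k+1}$ is the join of $g_{20}$, $g_{02}$ and $u_{k+1}$. The first is not above $g_{01}$, and the other two, being below $g_{13}$, are not above $g_{20}$. So none of them is above $u_k$, and (D) gives $u_k\nleq t_{k+1}$.

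For the last assertion, note that $2^6=2^3\times2^3$ contains a grid.
\end{proof}

The next two lemmas describe situations which give rise to a grid.

\begin{lemma}\label{lem:sides}
There is no chain $x_1<\dots<x_8$, with $[x_1,x_8]$ a $Q$-free interval, such that
\begin{enumerate}
\item each $x_k$ is a join of elements none of which is above $x_1$, and
\item there are $t_1\le\dots\le t_4$ with $x_j\le t_j$ and $x_{j+1}\nleq t_j$, where each $t_j$ is a meet of one or more elements none of which is below $x_8$.
\end{enumerate}
Moreover, condition (2) holds automatically if the $x_k^+$ are distinct.
\end{lemma}

\begin{proof}
Consider the elements $g_{jk}=t_j\wedge x_k$ of $[x_1,x_8]$, for $1\le j\le4$ and $5\le k\le8$. Suppose that $g_{jk}\le g_{j'k'}$. Then $x_j\le t_{j'}$, so $j\le j'$. Also $t_j\wedge x_k\le x_{k'}$. If $k>k'$ this contradicts (D), once $t_j$ and $x_{k'}$ are expanded as in the hypotheses. So the $g_{jk}$ form a grid, contrary to Lemma~\ref{lem:grid}.

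For the last assertion take $t_j=x_j^+$. This is the meet of the elements of $Q$ above $x_j$, none of which is below $x_8$.
\end{proof}

A \emph{ladder} consists of two increasing sequences $(s_k)$ and $(t_k)$ with $s_k\le t_k$ and $s_{k+1}\nleq t_k$. Restricting to a subset of the indices gives a ladder again.

\begin{lemma}\label{lem:ladder}
If $t_k^+$ is constant along a ladder, then $s_k^+$ takes at most $7$ values. Dually, if $s_k^-$ is constant, then $t_k^-$ takes at most $7$ values.
\end{lemma}

\begin{proof}
Suppose that $t_1^+=\dots=t_8^+$ and $s_1^+<\dots<s_8^+$. Put $g_{jk}=t_j\wedge s_k$ for $1\le j\le4$ and $5\le k\le8$. By (F) we have $g_{jk}^+=t_k^+\wedge s_k^+=s_k^+$, and also $s_j\le g_{jk}\le t_j$. Hence the $g_{jk}$ form a grid. An element of $Q$ above $g_{15}$ is above $s_5$, and so is not below $t_4$. Thus $[g_{15},g_{48}]$ is $Q$-free, contrary to Lemma~\ref{lem:grid}.
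\end{proof}

\subsection{Chains and covers}

\begin{lemma}\label{lem:357}
A chain on which $z^-$ is constant and $z\mapsto z^+$ is injective has at most $357$ elements. The same holds with $z^-$ and $z^+$ interchanged.
\end{lemma}

\begin{proof}
The elements $z$ of the chain, together with the elements $z^+$, form a ladder. So $(z^+)^-$ takes at most $7$ values. Since $357=7\cdot51$, it suffices to show that $r\le50$ for every chain $e_0<\dots<e_r$ in which $e_k^+=e_k$ and $e_k^-$ is constant.

We may suppose that $r\ge2$. Choose $p\in Q$ with $e_1\le p$ and $e_2\nleq p$. Then $p$ is below no $e_k$, for otherwise $p\le e_k^-\le e_0$. Put $y_k=p\vee e_k$ for $2\le k\le r$. By (I) we have $y_k^-=p$, so that $[e_2,y_r]$ is $Q$-free.

Now $e_{k+1}$ is a meet of elements of $Q$, and it is below neither $p$ nor $e_k$. Hence (D) gives $e_{k+1}\nleq y_k$, and the $e_k$ and $y_k$ form a ladder. By Lemma~\ref{lem:ladder}, each value of $y_k^+$ occurs at most $7$ times. Furthermore, neither $p$ nor any $e_l$ is above any $y_k$, so Lemma~\ref{lem:sides} shows that $y_k^+$ takes at most $7$ values. Therefore $r-1\le49$.
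\end{proof}

\begin{proposition}\label{prop:chains}
A chain in a $Q$-free interval meets at most $10^6$ classes of the standard congruence.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:357}, each value of $x^-$ accounts for at most $357$ of the classes. Let $x_0<\dots<x_r$ be elements of the chain with distinct values of $x^-$, and put $y_k=x_0\vee x_k^-$ for $1\le k\le r$. These elements lie in $[x_0,x_r]$, and $y_k^-=x_k^-$ by (I). By Lemma~\ref{lem:357} again, each value of $y_k^+$ occurs at most $357$ times.

Each $y_k$ is the join of $x_0$ and some elements of $Q$, and none of these is above any $y_l$. So $y_k^+$ takes at most $7$ values, by Lemma~\ref{lem:sides}. Hence $r+1\le2500$, and $357\cdot2500<10^6$.
\end{proof}

\begin{lemma}\label{lem:covers}
Let $J$ be an interval on which $x^-$ is constant, and let $\psi$ be a congruence on $L$. If every chain in $J$ meets at most $\ell$ classes of $\psi$, then $J$ meets at most $6^\ell$ classes of $\psi$.
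\end{lemma}

\begin{proof}
Suppose that $x\in J$ has distinct lower covers $y_1,\dots,y_7$ in $J$. Choose $w_i$ for the pair $y_i<x$ as in Lemma~\ref{lem:prime}. For $j\ne i$ we have $w_i\le x=y_i\vee y_j$, and hence $w_i\le y_j$. It follows that the elements $w_7\vee\bigvee_{i\in A}w_i$, for $A\subseteq\{1,\dots,6\}$, form a copy of $2^6$ in the $Q$-free interval $[w_7,x]$. This contradicts Lemma~\ref{lem:grid}.

So each element of $J$ has at most $6$ lower covers in $J$. The same is true in the quotient of $J$ by $\psi$, since each lower cover of a class contains a lower cover of the least element of that class. Chains in the quotient lift to $J$ by taking least elements. The quotient therefore has at most $1+6+\dots+6^{\ell-1}$ elements.
\end{proof}

\subsection{The quadratic estimate}

\begin{theorem}\label{thm:count}
The standard congruence has at most $c_1|Q|^2$ classes, where $c_1=7\cdot10^6\cdot6^{357}$.
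\end{theorem}

\begin{proof}
By (I), each nonempty fibre of $x\mapsto x^-$ is an interval. It consists of at most $6^{357}$ classes, by Lemmas~\ref{lem:357} and~\ref{lem:covers}. It remains to show that the set $M$ of joins of elements of $Q$ has at most $7\cdot10^6|Q|^2$ members.

For $a,b\in Q$, let $Z(a,b)$ be the set of $x\in M$ such that $a\vee b\le x$ and $[a\vee b,x]$ is $Q$-free. These sets cover $M\setminus Q$. Indeed, given $x\in M\setminus Q$, let $a$ be maximal among the elements of $Q$ below $x$. Since $x\ne a$, some $b\in Q$ is below $x$ but not below $a$, and then $x\in Z(a,b)$.

Distinct elements of $M$ lie in distinct classes. So a chain in $Z(a,b)$ has at most $10^6$ elements, by Proposition~\ref{prop:chains}. Suppose that $x_1,\dots,x_7$ is an antichain in $Z(a,b)$. Each $x_j$ is a join of elements of $Q$, and no element of $Q$ lies in $[a\vee b,x_j]$. Hence $\bigwedge_{k\ne j}x_k\nleq x_j$ by (D). The elements $x_7\wedge\bigwedge_{k\in A}x_k$, for $A\subseteq\{1,\dots,6\}$, thus form a copy of $2^6$ in $[a\vee b,x_7]$, contrary to Lemma~\ref{lem:grid}.

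Partitioning $Z(a,b)$ into antichains by height, we obtain $|Z(a,b)|\le6\cdot10^6$. Therefore $|M|\le|Q|+6\cdot10^6|Q|^2$.
\end{proof}

\section{Bounding the classes of the standard congruence}\label{sect:classes}

We now prove that the classes have at most a constant number of elements. This is Theorem~\ref{thm:classes}. It may be compared with Slav\'ik's work \cite{Sl1,Sl2}, which bounds the size of the lattice as a whole in terms of a finite quotient.

The method is to iterate the operation $Q\mapsto Q^\sharp$. We show that, after a fixed number of steps, every interval avoiding the enlarged set lies within one of the original classes. Each class then has a Dean set of its own, of bounded size, and Lemma~\ref{lem:types} applies.

\begin{notation}
Let $Q_0$ be a Dean set and put $Q_{i+1}=Q_i^\sharp$. Write $\equiv_i$ for the standard congruence of $Q_i$, and $[\beta_i(x),\alpha_i(x)]$ for the class of $x$. Thus $\equiv_{i+1}$ refines $\equiv_i$, the elements $\alpha_i(x)$ and $\beta_i(x)$ belong to $Q_{i+1}$, and
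\[
\beta_0(x)\le\beta_1(x)\le\dots\le x\le\dots\le\alpha_1(x)\le\alpha_0(x).
\]
Each $Q_i$ is a Dean set by Proposition~\ref{prop:sharp}, so every statement below remains true when all its indices are shifted. We use \eqref{eq:same} without further comment.
\end{notation}

\subsection{Intervals avoiding the enlarged sets}

\begin{lemma}\label{lem:two}
Let $[u,v]$ be $Q_{i+8}$-free.
\begin{enumerate}
\item Every $y\in[u,v]$ satisfies $y\equiv_iu$ or $y\equiv_iv$.
\item If $u\not\equiv_0v$, then $v\wedge\alpha_0(u)\equiv_iu$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we may take $i=0$. Suppose that $y\not\equiv_0u$ and $y\not\equiv_0v$, so that $\beta_0(y)\nleq u$ and $\beta_0(v)\nleq y$. We have
\begin{equation}\label{eq:rails}
\beta_{k+1}(u)\nleq\beta_k(v)\qquad(0\le k\le7),
\end{equation}
for otherwise the element $\beta_k(v)$ of $Q_{k+1}$ would lie in $[u,v]$.

Put $x_k=\beta_0(y)\vee\beta_k(u)$ and $t_k=\beta_k(v)$ for $1\le k\le8$. Then $x_k\le t_k$ and $x_{k+1}\nleq t_k$, so the $x_k$ increase strictly. They lie in $[\beta_0(y),y]$, which is $Q_0$-free because $y\notin Q_0$. We have $x_1\nleq\beta_0(y)$ by \eqref{eq:rails} with $k=0$, and $x_1\nleq\beta_k(u)$ since $\beta_0(y)\nleq u$. Finally $t_k\nleq x_8$, since $\beta_0(v)\nleq y$. This contradicts Lemma~\ref{lem:sides}.

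For (2), the element $v\wedge\alpha_0(u)$ lies in $[u,v]$ and is congruent to $u$ modulo $\equiv_0$. It is therefore not congruent to $v$ modulo $\equiv_i$, and (1) applies.
\end{proof}

\begin{lemma}\label{lem:fork}
Let $[u,x]$ and $[u,y]$ be $Q_{i+9}$-free, with $x\not\equiv_iu$ and $y\not\equiv_iu$. Then $x\equiv_iy$.
\end{lemma}

\begin{proof}
Take $i=0$. If $x\wedge y\equiv_0x$, then Lemma~\ref{lem:two}(1), applied to $x\wedge y\in[u,y]$, gives $x\equiv_0y$. By symmetry, it remains to rule out the possibility that the classes of $x$ and $y$ are incomparable in $L/{\equiv_0}$. Assume that they are.

Put $d=\alpha_0(u)\in Q_1$, $a=\beta_1(x)\in Q_2$ and $b=\beta_1(y)\in Q_2$, and define
\[
f(t)=(a\vee t)\wedge d,\qquad g(t)=(b\vee t)\wedge d.
\]
If $t\equiv_1u$, then $t\le d$, and also $a\vee t\equiv_1x$ and $b\vee t\equiv_1y$. By Lemma~\ref{lem:two}(2), the maps $f$ and $g$ therefore send the $\equiv_1$-class of $u$ into itself, and $f(t),g(t)\ge t$ on this class. Applying them repeatedly to $u$, we reach a common fixed point $t$.

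We claim that $t=u$. If not, we may suppose by symmetry that $t=f(t')$ with $u\le t'<t$. Then
\[
(b\vee t)\wedge d=t\le a\vee t'.
\]
We check that every alternative in (D), for the Dean set $Q_1$, is impossible.
\begin{itemize}
\item We have $b\vee t\nleq a\vee t'$, since the classes of $x$ and $y$ are incomparable.
\item An element of $Q_1$ in $[t,a\vee t']$ would lie in $[u,x]$, because $a\vee t'\equiv_1x$. So there is no such element. In particular $d\nleq a\vee t'$.
\item We have $t\nleq t'$. Also $t\nleq a$, for otherwise $a\in Q_2$ would lie in $[u,x]$.
\end{itemize}
This proves the claim, and so
\[
(a\vee u)\wedge d=u=(b\vee u)\wedge d.
\]

Since $u\notin Q_9$, we have $u<\alpha_8(u)\le d$. Apply the dual of Lemma~\ref{lem:prime} to $u<\alpha_8(u)$ and the Dean set $Q_8$. We obtain $m\ge u$ with $\alpha_8(u)\nleq m$, such that $[u,m]$ is $Q_8$-free, and such that of any two elements with meet $u$ one is below $m$. As $d\nleq m$, both $a\vee u$ and $b\vee u$ lie in $[u,m]$. Modulo $\equiv_0$ they are congruent to $x$ and $y$, and hence not to $u$. Lemma~\ref{lem:two}(1) now gives $x\equiv_0m\equiv_0y$, a contradiction.
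\end{proof}

\begin{proposition}\label{prop:one}
If $[u,v]$ is $Q_{256}$-free, then $u\equiv_0v$.
\end{proposition}

\begin{proof}
Suppose that $u\not\equiv_0v$. Put $u'=\alpha_{255}(u)$ and $v'=\beta_{255}(v)$, and call $y\in L$ \emph{central} if $u'\nleq y$ and $y\nleq v'$. Since $u',v'\in Q_{256}$, the element $u$ is central.

Let $i\le255$ and $q\in Q_i$. Then $\beta_i(u)\le q$ implies $u'\le q$, and $q\le\alpha_i(v)$ implies $q\le v'$. Consequently
\begin{equation}\label{eq:free}
[\beta_i(u),\alpha_i(v)],\qquad[\beta_i(u),y],\qquad[y,\alpha_i(v)]\qquad\text{are $Q_i$-free}
\end{equation}
for every central $y$ for which the interval in question is nonempty.

\smallskip
\emph{Step 1. There is $k\in\{0,17,34,\dots,238\}$ with the following two properties.}
\begin{itemize}
\item[(a)] If $y\le\alpha_k(u)$ and $u'\nleq y$, then $y\le\alpha_{k+17}(u)$.
\item[(b)] If $y\ge\beta_k(v)$ and $y\nleq v'$, then $y\ge\beta_{k+17}(v)$.
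\end{itemize}
There are $15$ candidates, so by duality it suffices to show that (a) fails for at most $7$ of them. Suppose that it fails for $k_1>\dots>k_8$, with witnesses $y_1,\dots,y_8$. Put
\[
x_r=u'\vee y_1\vee\dots\vee y_r,\qquad t_r=\alpha_{k_r}(v).
\]
Both sequences increase, and $x_r\le\alpha_{k_r}(u)\le t_r$. By Lemma~\ref{lem:two}(2) we have $t_r\wedge\alpha_0(u)\equiv_{k_r}u$. So $y_{r+1}\le t_r$ would give
\[
y_{r+1}\le t_r\wedge\alpha_0(u)\le\alpha_{k_r}(u)\le\alpha_{k_{r+1}+17}(u),
\]
contrary to the choice of $y_{r+1}$. Thus $x_{r+1}\nleq t_r$, and the $x_r$ increase strictly.

The $x_r$ lie in $[u,\alpha_0(u)]$, which is $Q_0$-free, and no $t_r$ is below $\alpha_0(u)$ because $u\not\equiv_0v$. No $y_r$ is above $u'$, and so none is above $x_1$. Nor is $u'$ above $x_1$, since $y_1\nleq\alpha_{k_1+17}(u)$ and $k_1+17\le255$. This contradicts Lemma~\ref{lem:sides}.

Fix such a $k$ and put $j=k+9$.

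\smallskip
\emph{Step 2. If $y$ is central and $y\equiv_ku$, then $y\equiv_ju$. The same holds for $v$.}

By (a), the interval $[y,\alpha_{k+17}(v)]$ contains $\alpha_{k+17}(u)$, and it is $Q_{j+8}$-free by \eqref{eq:free}. Modulo $\equiv_j$, the element $\alpha_{k+17}(u)$ is congruent to $u$, and so not to the top of the interval. Lemma~\ref{lem:two}(1) therefore gives $y\equiv_j\alpha_{k+17}(u)\equiv_ju$. The statement for $v$ is dual.

\smallskip
\emph{Step 3. The contradiction.}

Let $W$ be the set of central elements which are congruent to $u$ or to $v$ modulo $\equiv_j$. It contains $u$ and is disjoint from $Q_0$. Choose $y\in W$ of least rank with respect to $Q_0$. By duality we may suppose that $y$ is the meet of its components. One of them, say $z$, is not above $u'$. It is not below $v'$ either, since $y\le z$. So $z$ is central, and $\beta_j(u)\le z$.

By \eqref{eq:free}, the intervals $[\beta_j(u),z]$ and $[\beta_j(u),\alpha_j(v)]$ are both $Q_{k+9}$-free. Lemma~\ref{lem:fork} gives $z\equiv_ku$ or $z\equiv_kv$. By Step 2 we have $z\in W$, contrary to the choice of $y$.
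\end{proof}

\subsection{Dean sets for the classes}

\begin{theorem}\label{thm:classes}
There is an explicit absolute constant $c_2$ such that, for every Dean set of a finite lattice, each class of the standard congruence has at most $c_2$ elements.
\end{theorem}

\begin{proof}
Let $E=[\beta,\alpha]$ be a class of $\equiv_0$. Its only elements in $Q_1$ are $\beta$ and $\alpha$. So a chain in $E$, with these two elements removed, lies in a $Q_1$-free interval. By Proposition~\ref{prop:chains} for $Q_1$ and Lemma~\ref{lem:covers} for $Q_0$, the class $E$ splits into at most
\[
s=6^{10^6+2}
\]
classes of $\equiv_1$. Iterating, it splits into at most $s^i$ classes of $\equiv_i$. In particular $|E\cap Q_{257}|\le b$, where $b=s^{257}$.

We claim that the subset
\[
R=\{q\vee\beta:q\in Q_{256},\ q\le\alpha\}\cup\{q\wedge\alpha:q\in Q_{256},\ q\ge\beta\}
\]
of $E\cap Q_{257}$ is a Dean set for the lattice $E$. It contains $E\cap Q_{256}$, and hence $\beta$ and $\alpha$. By Lemma~\ref{lem:enlarge}, the set $Q^*=Q_{256}\cup R$ is a Dean set for $L$, and $Q^*\cap E=R$. Property (D) is inherited by $E$ because $E$ is an interval. For $x\in E$, each element of $Q^*$ below $x$ lies below an element of $R$ which is below $x$, and dually. So $x^-$ and $x^+$ are the same whether computed from $Q^*$ or from $R$, and (I) and (F) are inherited too.

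We must still show that each $y\in E$ lies in the sublattice generated by $R$. We use induction on its rank with respect to $Q_{256}$. The case $y\in Q_{256}$ is clear. Otherwise we may suppose by duality that $y$ is the meet of its components $y_i$, so that $y=\bigwedge_i(y_i\wedge\alpha)$. If $y_i\in Q_{256}$, then $y_i\wedge\alpha\in R$. If not, then $[y,y_i]$ is $Q_{256}$-free by Lemma~\ref{lem:comp}. In this case $y_i\in E$ by Proposition~\ref{prop:one}, and the inductive hypothesis applies to $y_i=y_i\wedge\alpha$. The claim follows.

Shifting indices, we see that every class of every $\equiv_i$ has a Dean set with at most $b$ elements. By Lemma~\ref{lem:types}, these classes fall into at most $N=N(b)$ isomorphism types. Now fix $x\in L$, and let $E_i$ be its $\equiv_i$-class. If $E_i$ is not a singleton then $E_{i+1}$ is strictly smaller, since the top of $E_i$ forms a $\equiv_{i+1}$-class by itself. The lattices $E_0,\dots,E_N$ cannot all have different sizes, so $E_N$ is a singleton. Therefore $\equiv_N$ is the equality relation, and we may take $c_2=s^N$.
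\end{proof}

\section{Recognising finite lattices}\label{sect:main}

We now drop the standing assumption that $L$ is finite.

\begin{theorem}\label{thm:size}
There is an explicit absolute constant $C$ with the following property. If a lattice $L$ has a finite presentation whose support has at most $n$ elements, then either $L$ is infinite or $|L|\le Cn^2$. This applies in particular when $L$ is freely generated by a partial lattice with $n$ elements, or has a presentation of length $n$.
\end{theorem}

\begin{proof}
If $L$ is finite, it has a Dean set with at most $n+2\le3n$ elements, by Proposition~\ref{prop:dean}. Theorems~\ref{thm:count} and~\ref{thm:classes} give $|L|\le9c_1c_2n^2$.
\end{proof}

\begin{example}\label{ex:sharp}[\emph{Sharpness}]
For $m\ge2$, let $M_m$ be the lattice consisting of $0$, $1$ and $m$ pairwise incomparable atoms. Let $P\subseteq M_m\times M_m$ consist of the pairs with at least one coordinate in $\{0,1\}$. It has $n=4m+4$ elements. Make $P$ a partial lattice by retaining each binary join and meet whose value lies in $P$, and let $L$ be the lattice it freely generates. There is a surjection $\pi\colon L\to M_m\times M_m$, so that
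\[
|L|\ge(m+2)^2>n^2/16.
\]

We show that $L$ is finite. For atoms $a$ and $b$, define elements of $L$ by
\[
s_{ab}=(a,0)\vee(0,b)\ \le\ t_{ab}=(a,1)\wedge(1,b).
\]
Let $S$ consist of these elements together with $P$. By duality it suffices to show that $S$ is closed under joins. The pairs strictly below $(a,b)$ are $(0,0)$, $(a,0)$ and $(0,b)$, and dually for those above. It follows that $\pi x<\pi y$ implies $x\le y$ for $x,y\in S$. Hence incomparable elements $x,y\in S$ have incomparable images $(x_1,x_2)$ and $(y_1,y_2)$.

Let $z=(z_1,z_2)$ be the join of these images. If $z=(a,b)\notin P$, then $x\vee y=s_{ab}$. If $z\in P$, then $x\vee y\le z$, while the defining equations give
\[
z=(z_1,0)\vee(0,z_2)=(x_1,0)\vee(y_1,0)\vee(0,x_2)\vee(0,y_2)\le x\vee y.
\]
In either case $x\vee y\in S$. Thus $L=S$, and the exponent in Theorem~\ref{thm:size} cannot be lowered for partial lattices with $n$ elements.
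\end{example}

\begin{remark}
Theorem~\ref{thm:size} says that every presentation of a finite lattice $L$ has length at least $\sqrt{|L|/C}$. The presentation in Example~\ref{ex:sharp} has about $m^2$ equations, so the example does not show this consequence to be optimal. We do not know whether $|L|$ is bounded linearly in the length.
\end{remark}

\subsection{The complexity of the finiteness problem}

We use two known results. Given a finite lattice presentation and two terms, one can decide in polynomial time whether the terms have the same value \cite{Cos}. The problem of evaluating a monotone Boolean circuit is complete for $\mathsf P$ under logarithmic-space reductions \cite{Gold}.

\begin{theorem}\label{thm:alg}
There is a polynomial-time algorithm which, given a finite lattice presentation, decides whether the lattice presented is finite and, if so, computes its join and meet tables. The decision problem is $\mathsf P$-complete under logarithmic-space reductions.
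\end{theorem}

\begin{proof}
Let the presentation have length $n$. We maintain a list of generators with pairwise distinct values, beginning with representatives for the values of the given generators. Using the word problem, search for two members of the list whose join or meet is not represented on it. If there are such members, adjoin a new generator, together with an equation defining it to be that join or meet, and append it to the list. The lattice presented does not change.

If the search fails, the list represents a sublattice containing the generators, and so represents the whole lattice, whose tables we have now computed. If the list ever has more than $Cn^2$ members, the lattice is infinite by Theorem~\ref{thm:size}. One of these events occurs within $Cn^2+1$ rounds. Each round involves polynomially many instances of the word problem, for a presentation of polynomial length.

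For hardness, take a monotone circuit with assigned inputs and output gate $o$. Use as generators all the gates, including the inputs, and four further symbols $e,x,y,z$. Impose the following relations, writing $s\le t$ for $s\vee t=t$:
\begin{itemize}
\item $o\le g\le e$ for every generator $g$;
\item $g=e$ for every true input $g$;
\item $g_1\wedge g_2\le g$ for every conjunction gate $g$ with arguments $g_1,g_2$;
\item $g_1\vee g_2\le g$ for every disjunction gate $g$ with arguments $g_1,g_2$.
\end{itemize}
By induction every true gate equals $e$. So if the output is true, the lattice has one element. If it is false, send $e$ and the true gates to the top of the free lattice on $x,y,z$, send the false gates to its bottom, and fix $x,y,z$. All the relations are satisfied. Hence the lattice presented maps onto the free lattice on three generators, which is infinite \cite{FJN}. The presentation can be written down in logarithmic space.
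\end{proof}

\begin{remark}
It follows that one can decide in polynomial time whether a finitely presented lattice is distributive or, more generally, whether it belongs to a fixed locally finite and finitely based variety. One tests for finiteness and then checks the defining identities against the tables.
\end{remark}

\begin{remark}
The constant $c_2$, and hence $C$, is enormous, and we have not tried to reduce it. It affects the running time only when the lattice is infinite. On a finite lattice the algorithm stops as soon as it has listed all the elements.
\end{remark}

\end{document}
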